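\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\G{{\mathcal G}}
\def\eps{\varepsilon}
\def\jp#1{\langle #1\rangle}
\def\supp{\operatorname{supp}}
\def\Re{\operatorname{Re}}

\title[Threshold solutions of the Fujita equation]
{Threshold solutions of the Fujita equation:\\
nonradial data, grow-up and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider positive solutions of $u_t-\Delta u=u^p$ in $\R^n$, $p>1+2/n$,
which separate global existence from blow-up. We prove that Quittner's
characterization of strong threshold solutions holds without symmetry, under
an optimal decay assumption. For every $p$ between the Sobolev and
Joseph--Lundgren exponents we construct global solutions whose maximum tends
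to infinity. For the Sobolev exponent we determine, in every dimension, which
types of large-time behavior occur among radially nonincreasing threshold
solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the problem
\begin{equation}\label{P}
u_t-\Delta u=u^p\quad\hbox{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
where $p>p_F:=1+2/n$ and $u_0$ lies in the cone $BC^+$ of nonnegative bounded
continuous functions. We write $u[u_0]$ for the solution and $\G$ for the set
of data for which it is global. The radial, radially nonincreasing functions
in $BC^+$ form the set $X$. Put $m:=2/(p-1)<n$ and
$$
p_S:=\frac{n+2}{n-2},\qquad p_{JL}:=1+4\frac{n-4+2\sqrt{n-1}}{(n-2)(n-10)},
$$
with $p_S=\infty$ for $n\le2$ and $p_{JL}=\infty$ for $n\le10$. For $p\ge p_S$
there are radial steady states $U_\alpha\in X$ with $U_\alpha(0)=\alpha>0$, and
a singular one, $U_*=L|x|^{-m}$, where $L^{p-1}=m(n-2-m)$. In this range,
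$p<p_{JL}$ is equivalent to $pL^{p-1}>(n-2)^2/4$.

We use the terminology of \cite{Q}. Let $u_0\not\equiv0$. Then $u[u_0]$ is a
{\bf threshold solution} if $\lambda u_0\in\G$ for $0<\lambda<1$ and
$\lambda u_0\notin\G$ for $\lambda>1$. It is a {\bf strong threshold solution}
if, among the data different from $u_0$, all those below $u_0$ belong to $\G$
and none of those above $u_0$ does. The other threshold solutions are called
{\bf weak}. A global solution {\bf grows up} if $\|u(\cdot,t)\|_\infty\to\infty$.

Let $\|\cdot\|:=\|\cdot\|_1+\|\cdot\|_\infty$. Quittner \cite[Theorem 2]{Q}
proved that $u_0\in X$ gives a strong threshold solution exactly when it can be
approximated in this norm both by global and by nonglobal data in $X$. His
proof uses the zero number, and the later criterion of Quittner and Souplet
\cite[Theorem 2(iii)]{QS} also needs $u_0\in X$. We show that only one
consequence of radial monotonicity matters.

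\begin{theorem}\label{T1}
Let $p>p_F$, $u_0\in BC^+\setminus\{0\}$ and
\begin{equation}\label{dec}
u_0(x)=O(|x|^{-m})\quad\hbox{as }|x|\to\infty.
\end{equation}
Then $u[u_0]$ is a strong threshold solution if and only if
\begin{equation}\label{bd}
\inf_{v\in\G}\|u_0-v\|=\inf_{v\in BC^+\setminus\G}\|u_0-v\|=0.
\end{equation}
\end{theorem}

If $u_0\in X$, then \eqref{bd} implies \eqref{dec}, see \eqref{W} below. So
Theorem~\ref{T1} contains the characterization in \cite{Q}. Neither the decay
\eqref{dec} nor the $L^1$-norm can be weakened by any unbounded factor.

\begin{theorem}\label{T2}
Let $p>p_F$ and let $g\ge1$ be continuous on $\R^n$, with $g(x)\to\infty$ as
$|x|\to\infty$.

{\rm(i)} There is a weak threshold solution whose initial value satisfies
\eqref{bd} and $u_0\le g|x|^{-m}$.

{\rm(ii)} There are a global weak threshold solution with $u_0\in X$ and
functions $\psi_k\in X$ such that $u_0+\psi_k\notin\G$ and
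$\|\psi_k\|_\infty+\int\psi_k/g\to0$.
\end{theorem}

We turn to the large-time behavior. For $p\ge p_{JL}$, grow-up was found in
\cite{PY03}. For $p_S<p<p_{JL}$, the unbounded global solutions of
\cite{PY14,Q} satisfy
\begin{equation}\label{osc}
\liminf_{t\to\infty}\|u(\cdot,t)\|_\infty=0,\qquad
\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty=\infty.
\end{equation}
In this range every $U_\alpha$ has infinite Morse index. Whether a solution can
grow up, or converge to $U_\alpha$ without being stationary, was left open in
\cite[Table 1]{Q}, and we know of no later answer. Both are possible.

\begin{theorem}\label{T3}
Let $p_S<p<p_{JL}$. For every sufficiently small $\gamma\ge0$ there is a
non-stationary global strong threshold solution with $u_0\in X$ such that
$u(x,t)/U_{t^\gamma}(x)\to1$ as $t\to\infty$, uniformly in $x$.
In particular, $\|u(\cdot,t)\|_\infty/t^\gamma\to1$.
\end{theorem}

Weak threshold solutions with data in $X$ are global, see \cite[Table 1]{Q}.
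The next theorem shows that they cannot behave in this way.

\begin{theorem}\label{T4}
Let $p_S\le p<p_{JL}$ and $u_0\in X\cap\G$. If $u=u[u_0]$ is not a strong
threshold solution, then $\liminf_{t\to\infty}\|u(\cdot,t)\|_\infty=0$.
If moreover $p=p_S$, then $\|u(\cdot,t)\|_\infty=O(t^{-m/2+\eps})$ for every
$\eps>0$.
\end{theorem}

For $p=p_S$, Fila and King \cite{FK} predicted that grow-up occurs only for
$n=3,4$. Examples in these dimensions were constructed in \cite{dPMW,WZZ}. In
higher dimensions, the dynamics near the steady states is classified in
\cite{CMR} ($n\ge7$) and \cite{H} ($n=6$), and radial solutions bounded in
$\dot H^1$ are classified in \cite{KM} ($n\ge7$). The following result includes
$n=5$ and needs neither closeness to a steady state nor finite energy.
Positivity is essential in (ii), see \cite{HTZ}.

\begin{theorem}\label{T5}
Let $p=p_S$.

{\rm(i)} If $n\in\{3,4\}$, then there are global strong threshold solutions
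with data in $X$ which grow up, and others which satisfy \eqref{osc}.

{\rm(ii)} If $n\ge5$ and $u_0\in X\cap\G$, then $u\le C(n)\|u_0\|_\infty$, and
$u(\cdot,t)$ converges uniformly to $0$ or to some $U_\alpha$ as $t\to\infty$.
\end{theorem}

The grow-up in (i) is known \cite{dPMW,WZZ,Q,QS}, and we give a short direct
proof. The second assertion in (i) was anticipated in \cite[Remark 2(ii)]{Q}.

Table~\ref{tab} updates \cite[Table 1]{Q}. Eight of the eleven questions marked
there are answered, and the entry on grow-up for $p=p_S$ is now known for all
$n$. We have not been able to decide the remaining three.

\begin{table}[ht]
\small\centering
\begin{tabular}{|l|c|c|c|c|c|}\hline
 &$p<p_S$&$p=p_S$&$p=p_S$&$p_S<p<p_{JL}$&$p\ge p_{JL}$\\
 & &$n=3,4$&$n\ge5$& & \\ \hline
Decay to zero&Y/Y&Y/Y&Y/Y&Y/Y&Y/?\\
Steady state&N/N&N/Y&N/Y&N/Y&Y/N\\
Convergence to $U_\alpha$&N/N&{\bf N}/Y&{\bf N}/Y&{\bf N/Y}&Y/?\\
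Grow-up&N/N&{\bf N}/Y&{\bf N/N}&{\bf N/Y}&Y/Y\\
Blow-up&N/N&N/N&N/N&N/Y&N/Y\\
Other&N/N&{\bf N/Y}&{\bf N/N}&?/Y&Y/Y\\ \hline
\end{tabular}
\medskip
\caption{Existence (Y) or nonexistence (N) of weak/strong threshold solutions
with data in $X$. The third row concerns non-stationary solutions. Bold entries
are settled here.}\label{tab}
\end{table}

\section{Preliminaries}

We write $r=|x|$, $\jp{x}=1+|x|$, $u(t)=u(\cdot,t)$, and regard radial
functions as functions of $r$. The heat semigroup is $S(t)$ and its kernel is
$G_t$. By the convexity of $u^p$,
\begin{equation}\label{cvx}
u[\theta a+(1-\theta)b]\le\theta u[a]+(1-\theta)u[b],\qquad 0<\theta<1,
\end{equation}
as long as the right-hand side exists. Thus $\G$ is convex. For some $L^*>0$ it
contains all data $u_0\le L^*r^{-m}$ \cite[Theorem 1]{Q}. Every global solution
satisfies $S(\tau)u(t)\le C\tau^{-m/2}$ \cite{W}, hence
\begin{equation}\label{W}
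\int_{B_R(y)}u(t)\le C(n,p)R^{n-m}\qquad(y\in\R^n,\ R>0,\ t\ge0).
\end{equation}
For $u_0\in X\cap\G$, this and interior estimates give
\begin{equation}\label{X}
u+\ell|u_r|+\ell^2|u_t|\le Cr^{-m},\qquad \ell:=\min(r,\sqrt t).
\end{equation}
For radial solutions and $p\ge p_S$ we also use $q:=r^mu$, $\sigma:=\log r$ and
$\kappa:=\frac{n-2}2-m\ge0$. Then
\begin{equation}\label{q}
r^2q_t=q_{\sigma\sigma}+2\kappa q_\sigma+F'(q),\qquad
F(q):=\frac{q^{p+1}}{p+1}-\frac{L^{p-1}}2q^2 .
\end{equation}

The first lemma uses a concave change of unknown in the spirit of \cite{BCMR},
cf.\ also \cite{QS}. The test function in the second comes from \cite{CM}.

\begin{lemma}\label{Lsub}
{\rm(i)} If $0<\theta<1$ and $u_0/\theta\in\G$, then
$u(t)\le C(\theta,p)S(t)u_0$.

{\rm(ii)} There is $\eps_0>0$ such that if $u_0\le\eps(r^{-m}+\rho^{-m})$ with
$\eps\le\eps_0$, then $u$ exists for $t\le\rho^2$ and $u\le C\eps t^{-m/2}$
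there. If $u_0\in X$, it suffices that $r^mu_0\le\eps$ for $r\le\rho$.
\end{lemma}

\begin{proof}
(i) Let $v=u[u_0/\theta]$, $h=S(t)u_0/\theta$ and $c=\theta^{1-p}-1$. The
function $\Phi=(v^{1-p}+ch^{1-p})^{-1/(p-1)}$ is concave in $(v,h)$, and
$\Phi_v=(\Phi/v)^p$. So $\Phi$ is a supersolution with initial value $u_0$, and
$\Phi\le Ch$.

(ii) Use \eqref{cvx} with $\theta=1/2$, $a=2\min(\|u_0\|_\infty,\eps r^{-m})$
and $b=2\eps\rho^{-m}$. Estimate $u[a]$ by (i).
\end{proof}

\begin{lemma}\label{Llog}
Let $u,v$ be global, $v_0\ge u_0$, $v_0\not\equiv u_0$, and $w:=v-u$. If
$\zeta$ is Lipschitz with compact support and $\int\zeta^2=1$, then
\begin{equation}\label{log}
\frac d{dt}\int\zeta^2\log w\ge Q(t):=\int\bigl(pu^{p-1}\zeta^2-|\nabla\zeta|^2\bigr),
\end{equation}
and $\int_T^{2T}Q\le C(\zeta,w)\log T$ for large $T$. In particular, if
$p_S\le p<p_{JL}$, a solution converging to some $U_\alpha$ is a strong
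threshold solution.
\end{lemma}

\begin{proof}
Multiply $w_t-\Delta w\ge pu^{p-1}w$ by $\zeta^2/w$ and integrate by parts.
We have $w\ge S(t)w(0)\ge ct^{-n/2}$ for $r^2\le t$, $t\ge1$, while
$\int\zeta^2\log w\le\log\int\zeta^2v\le C$ by \eqref{W}. For the last assertion
recall that $-\Delta-pU_\alpha^{p-1}$ has negative spectrum, so that
$\lim Q(t)>0$ for a suitable $\zeta$.
\end{proof}

Let $z$ be the number of sign changes on $[0,\infty)$. For the difference of
two radial solutions, $z$ does not increase in time. If finite, it drops
whenever the difference has a multiple zero or vanishes at $r=0$, see
\cite[Section 2]{Q} and the references there. We write $a\succ b$ if $z(a-b)=1$
and $a(0)>b(0)$. A radial Lipschitz function is {\it admissible} if, for some
$R$, it is positive on $[0,R)$, vanishes on $[R,\infty)$, and has slope at most
$-c<0$ on a left neighborhood of $R$. Part (i) of the next lemma is an argument
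from \cite{Q}.

\begin{lemma}\label{Lz}
Let $v$ be a global radial strong threshold solution.

{\rm(i)} If $u$ is global and radial and $v_0\succ u_0$, then $v(0,t)>u(0,t)$
and $z(v(t)-u(t))\le1$ for all $t$.

{\rm(ii)} If $v_0$ is admissible, there are $A,t_0>0$ such that $u\le2$ for
$t\le t_0$ and $u(0,t_0+t)\le Av(0,A^{p-1}t)$ for $t\ge0$, whenever
$u_0\in X\cap\G$ and $u_0\le1$.
\end{lemma}

\begin{proof}
(i) Otherwise $v(t_1)<u(t_1)$ for some $t_1$. Add a small radial bump near the
origin to $v_0$. The new solution $\tilde v$ satisfies $\tilde v(0)\succ u_0$
and $\tilde v(0,t_1)<u(0,t_1)$. Hence $\tilde v\le u$ for $t\ge t_1$, and
$\tilde v$ is global. This is a contradiction.

(ii) For small $t_0$, $u(t_0)$ is positive and bounded in $C^1$ independently of
$u_0\not\equiv0$. So $Av_0(A^{1/m}r)\succ u(t_0)$ for a large $A$, and (i)
applies.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

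We first show that a global solution cannot become large far from the origin
too early. The proof combines the moving plane method with the exponentially
weighted reflection known from the method of images for Brownian motion.

\begin{lemma}\label{Lrefl}
Given $M$, there are $\delta,C>0$ such that if $v_0\in\G$ and
$v_0\le M\jp{x}^{-m}$, then $v=u[v_0]$ satisfies $v(x,t)\le C\jp{x}^{-m}$ for
$t\le\delta\jp{x}^2$.
\end{lemma}

\begin{proof}
For $|x|\le1$ compare with the ODE. Let $|x_0|=R\ge1$, let $e$ be a unit vector
and $\lambda\ge R/4$. Put $\xi=x\cdot e-\lambda-2\sqrt t$. In the moving
half-space $\{\xi>0\}$ define
$$
\theta=e^{-\xi/\sqrt t},\qquad \hat v(x,t)=v(x-2\xi e,t),\qquad
f=\gamma\int_0^{\xi/\sqrt t}e^{-s-s^2/4}\,ds,
$$
where $\gamma^{-1}=\int_0^\infty e^{-s-s^2/4}ds$. Direct computation gives
$$
(\partial_t-\Delta)(\theta\hat v)=\theta\hat v^p+\frac{\xi}{2t^{3/2}}\theta\hat v
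\ge\theta\hat v^p,\qquad f_t=\Delta f,\qquad f\le\gamma(1-\theta).
$$
Let $b'=\gamma^{p-1}b^p$ and $b(0)=M(R/4)^{-m}$. If $\delta$ is small, then
$b\le2b(0)$ for $t\le4\delta R^2$. By convexity, $\bar v:=\theta\hat v+fb$
satisfies
$$
\bar v^p\le\theta\hat v^p+(1-\theta)^{1-p}(fb)^p
\le\theta\hat v^p+\gamma^{p-1}fb^p\le\bar v_t-\Delta\bar v .
$$
Moreover $\bar v=v$ on $\{\xi=0\}$, and $\bar v\to b(0)\ge v_0(x)$ as $t\to0$ if
$x\cdot e>\lambda$. Thus $(v-\bar v)_+$, extended by zero, is a bounded weak
subsolution of a linear equation with bounded potential, and its initial value
is zero. Hence $v\le\bar v\le\hat v+CR^{-m}$.

We may assume $4\delta\le1/64$. For $t\le4\delta R^2$ we can then choose
$\lambda$ so as to obtain
$$
v(x_0,t)\le v(x_0-2\xi e,t)+CR^{-m}\quad\hbox{whenever }
e\cdot x_0\ge3R/4,\ \ 0<\xi<R/4.
$$
The points $x_0-2\xi e$ fill a fixed proportion of $B_{R/2}(x_0)$. Average over
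them and use \eqref{W}.
\end{proof}

The next proposition says that mass removed near the origin can be put back
anywhere, with a loss independent of the distance.

\begin{proposition}\label{Pex}
Given $M$, there is $\eps>0$ with the following property. If $v_0\in\G$,
$v_0\le M\jp{x}^{-m}$, $\phi,\psi\in BC^+$, $\phi\le v_0$ and
$\|\psi\|\le\eps\int_{B_1}\phi$, then $v_0-\phi+\psi\in\G$.
\end{proposition}

\begin{proof}
Let $v=u[v_0]$, $h=S(t)\phi\le v$ and $\mu=\int_{B_1}\phi$. We may assume
$\psi\not\equiv0$. Move the origin to the barycenter of $\phi|_{B_1}$, replacing
$M$ by $2^mM$, and take $\delta$ from Lemma~\ref{Lrefl}. Jensen's inequality
gives $h\ge\mu e^{-1/(4t)}G_t$, so $h\ge c\mu G_t$ for $t\ge\delta$. With a large
$C_1=C_1(M)$ put
$$
a(y,t)=C_1\Bigl(\jp{t}^{-n(p-1)/2}
+{\bf 1}_{t>\delta}\Bigl(\frac{|y|}2+\frac{2t}{|y|}\Bigr)^{-2}\Bigr),\qquad
A(y,t)=\exp\int_0^ta(y,s)\,ds .
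$$
We have $p>p_F$ and $\int_0^\infty(|y|/2+2t/|y|)^{-2}dt=1$. Therefore
$A\le\bar A(M)$ for all $y\ne0$ and $t$. Set
$$
K(x,t)=\int A(y,t)G_t(x-y)\psi(y)\,dy .
$$
For small $\eps$ we have $K\le\min(1,t^{-n/2})$. We claim that
\begin{equation}\label{K}
p(v+K)^{p-1}(K-h)_+\le\int a(y,t)A(y,t)G_t(x-y)\psi(y)\,dy=K_t-\Delta K .
\end{equation}
For $t\le\delta$ this holds since $v\le C$. For $t>\delta$ write
$$
(K-h)_+\le\int\Bigl(A(y,t)G_t(x-y)-\frac{h(x,t)}{\|\psi\|_1}\Bigr)_+\psi(y)\,dy .
$$
Where the integrand is positive, $G_t(x-y)>e^\Lambda G_t(x)$ with
$e^\Lambda=c/(\bar A\eps)$. This means $2x\cdot y-|y|^2>4\Lambda t$, and so
$$
|x|>\frac{|y|}2+\frac{2\Lambda t}{|y|}\ge2\sqrt{\Lambda t}.
$$
Take $\eps$ so small that $\Lambda\ge\max(1,1/\delta)$. Then Lemma~\ref{Lrefl}
applies at $(x,t)$ and gives $v^{p-1}\le C(|y|/2+2t/|y|)^{-2}$. Hence
$p(v+K)^{p-1}\le a(y,t)$, which proves \eqref{K}.

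The function $\bar v=v-h+K\ge0$ is bounded on bounded time intervals, and
$\bar v^p\le v^p+p(v+K)^{p-1}(K-h)_+$. By \eqref{K} it is a global supersolution
with initial value $v_0-\phi+\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The necessity of \eqref{bd} is clear. Assume \eqref{bd} and let
$w_0\not\equiv u_0$.

Suppose that $w_0\ge u_0$ and $w_0\in\G$. Choose a compactly supported
$\phi\not\equiv0$ with $0\le\phi\le w_0-u_0$. After a translation,
Proposition~\ref{Pex} applies to $v_0=u_0+\phi$. It shows that $u_0+\psi\in\G$
for all $\psi\ge0$ with $\|\psi\|$ small. This contradicts \eqref{bd}.

Let $w_0\le u_0$. We may assume $w_0(0)<u_0(0)$. By \eqref{bd} there are
$v_k\in\G$ with $v_k\le u_0$ and $\|\psi_k\|\to0$, where $\psi_k:=u_0-v_k$. Put
$\phi_k=(v_k-w_0)_+$. Then $w_0\le v_k-\phi_k+\psi_k$ and
$\int_{B_1}\phi_k\to\int_{B_1}(u_0-w_0)>0$. Proposition~\ref{Pex} gives
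$w_0\in\G$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S4}

We add bumps at larger and larger scales, as in \cite{PY14} and
\cite[Section 4]{Q}. Fix $\zeta\in X$, piecewise linear in $r$, with $\zeta=1$
on $B_{1/4}$ and $\supp\zeta=\overline{B_{1/2}}$. Let $\mathcal C$ be the set of
compactly supported $b\in BC^+$ such that $(1+\eta)b\in\G$ for some $\eta>0$.
Given $y$ and $R$, put
$$
\zeta_R:=R^{-m}\zeta((x-y)/R),\qquad s^*(b):=\sup\{s:b+s\zeta_R\in\G\}.
$$
For $b\in\mathcal C$, \eqref{W} and the convexity of $\G$ give
\begin{equation}\label{C}
0<s^*(b)\le s_1(n,p),\qquad b+s\zeta_R\in\mathcal C\ \hbox{ for }0\le s<s^*(b).
\end{equation}

\begin{lemma}\label{Lstep}
Let $a,\phi\in BC^+$, $\supp\phi\subset B_1$, $a+\phi\in\mathcal C$ and
$\eps>0$. There are compactly supported $D,\psi\in BC^+$ with
$$
a+\phi+D\in\mathcal C,\qquad a+D+\psi\notin\G,\qquad D\le\eps,\qquad\psi\le\eps D .
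$$
In addition, either one of the following can be required:

{\rm(i)} $\|\psi\|\le\eps$, $D\le gr^{-m}$ and $\supp D\cap\supp a=\emptyset$;

{\rm(ii)} $D,\psi\in X$ and $\int\psi/g\le\eps$.
\end{lemma}

\begin{proof}
Let $\rho=R/N$, $D_s=\Upsilon+s\zeta_R$, and
$$
\Upsilon=\eta(|x-y|+\rho)^{-m}\zeta((x-y)/R),\qquad
\psi_0=\mu\rho^{-n}\zeta((x-y)/\rho).
$$
In case (i), $|y|=R$, $\mu$ is small and then $N$ is large. In case (ii), $y=0$,
$N=1$ and $\mu$ is large. The number $R$ is chosen last, so large in particular
that $\psi_0\le\Upsilon$. The small numbers $\eta,\tau$ and all constants below
are independent of $\mu,N,R$.

Put $b=a+\phi$ and take $\theta<1$ with $b/\theta\in\mathcal C$. Write
$b+2\Upsilon+(s_1+1)\zeta_R$ as a convex combination of $b/\theta$ and multiples
of $\Upsilon$ and $\zeta_R$. By \eqref{cvx} and Lemma~\ref{Lsub}(i), all
solutions with smaller data exist for $t\le\tau R^2$ and satisfy
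\begin{equation}\label{up}
u(t)\le CS(t)(b+\Upsilon+\zeta_R),\qquad
pu^{p-1}\le C\jp{t}^{-n(p-1)/2}+CR^{-2}+1/\Xi,
\end{equation}
where $\Xi:=|x-y|^2+\rho^2+8t$. The same decomposition shows that
$b+\Upsilon\in\mathcal C$ and $s^*:=s^*(b+\Upsilon)\ge c$. For $0\le s\le s_1+1$
let
$$
w_1=u[a+D_s+\phi]-u[a+D_s],\qquad w_2=u[a+D_s+\psi_0]-u[a+D_s].
$$

The weight $\Psi=1+R^2/\Xi$ satisfies $\Psi_t+\Delta\Psi+\Psi/\Xi\le R^{-2}$, and
$\Psi(\cdot,0)\le C$ on $B_1$. By \eqref{up} and Gronwall's inequality,
$\int w_1\Psi\le C$ for $t\le\tau R^2$. Since $pu^{p-1}\le CR^{-2}$ for
$t\ge\tau R^2/2$, it follows that
$$
\|w_1(\tau R^2)\|_1+R^n\|w_1(\tau R^2)\|_\infty\le C .
$$
On the other hand,
$$
w_2(t)\ge S(t)\psi_0+p\int_0^tS(t-t')\bigl[(S(t')\Upsilon)^{p-1}S(t')\psi_0\bigr]dt'.
$$
For $\rho^2\le t'\le\tau R^2$ the bracket is at least $c\mu (t')^{-1-n/2}$ on
$B_{\sqrt{t'}}(y)$. Hence $\int_{B_R(y)}w_2(\tau R^2)\ge c\mu\log(1+N)$ in both
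cases.

Now rescale by $f\mapsto R^mf(y+R\,\cdot)$. By \eqref{up}, the function
$u[a+D_s+\psi_0](\tau R^2)$ becomes bounded by $C\jp{x}^{-m}$. Choose
$\mu\log(1+N)$ large and apply Proposition~\ref{Pex} to this function, removing
$w_2(\tau R^2)$ and adding $w_1(\tau R^2)$. We obtain
$$
a+D_s+\psi_0\in\G\quad\Longrightarrow\quad a+D_s+\phi\in\G .
$$
Put $D=D_{s^*-R^{-n}}$ and $\psi=\psi_0+2R^{-n}\zeta_R$. Then $b+D\in\mathcal C$ by
\eqref{C}, and $a+D+\psi\notin\G$ by the last implication with $s=s^*+R^{-n}$.
Finally, $c\zeta_R\le D\le C(N)R^{-m}$, $\|\psi\|_1\le C\mu+o(1)$ and
$\|\psi\|_\infty=O(R^{-n})$ as $R\to\infty$. This gives the other assertions for
large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $\phi\in\mathcal C\setminus\{0\}$ supported in $B_1$. Apply
Lemma~\ref{Lstep} successively with $a=D_1+\dots+D_{k-1}$ and
$\eps=\eps_k\le2^{-k}$, and put $u_0=\sum D_k$. If $\eps_k$ decreases fast
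enough, continuous dependence in $L^\infty$ shows that $u[u_0+\phi]$ exists on
$[0,k]$ for every $k$. So $u_0+\phi\in\G$. Since $u_0+\psi_k\notin\G$ and
$\psi_k\le\eps_ku_0$, the solution $u[u_0]$ is a weak threshold solution with
the required properties.
\end{proof}

\section{Proof of Theorem~\ref{T3}}

Let $p_S<p<p_{JL}$, $d=(n-2)/2$, $\omega=(pL^{p-1}-d^2)^{1/2}$ and $U=U_1$. The
function $r^mU$ converges to the equilibrium $L$ of the stationary equation
\eqref{q}, which is a focus with eigenvalues $-\kappa\pm i\omega$. Hence, for
some $c_0\in\mathbb C$,
\begin{equation}\label{as}
U=U_*+\Re(c_0r^{-d+i\omega})+O(r^{-d-\kappa})\qquad(r\ge1),
\end{equation}
and this may be differentiated twice by $r\partial_r$. Let $\chi$ be smooth,
with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.

Consider $H=-\Delta-pU^{p-1}$ on radial functions in $L^2$. Let $P_-$ be its
spectral projection for $(-\infty,0)$ and $P_+=1-P_-$. We use the
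Lyapunov--Perron kernel
$$
K(\tau)=e^{-\tau H}P_+\quad(\tau>0),\qquad K(\tau)=-e^{-\tau H}P_-\quad(\tau<0).
$$
There is no spectral gap, and the following estimate takes its place. Put
$|v|_0=\sup\jp{r}^d|v|$ and $|g|_1=\sup\jp{r}^{d+2+\kappa/2}|g|$.

\begin{lemma}\label{LK}
We have $|K(\tau)g|_0\le C\jp{\tau}^{-1}|g|_1$. If $\tau<0$, then also
$|\partial_rK(\tau)g|\le C\jp{\tau}^{-1}r\jp{r}^{-d-2}|g|_1$.
\end{lemma}

\begin{proof}
We first show that, for radial $v\in H^2$ and $R\ge1$,
\begin{equation}\label{ode}
\sup_{r\ge1}r^d|v|+\|v\|_{L^2(B_2)}\le C\Theta,\qquad
\Theta:=R^{-1}\|v\|_2+R\|Hv\|_2 .
\end{equation}
Let $f(\sigma)=r^dv$. Testing $Hv$ with $\chi(2r/R)^2v$ and using
$U^{p-1}\le Cr^{-2}$ gives $\int_{\log R}^\infty(f^2+f'^2)\,d\sigma\le C\Theta^2$.
So $|f|\le C\Theta$ for $\sigma\ge\log R$, and $|f|+|f'|\le C\Theta$ at some
$\sigma_1\in[\log R,\log R+1]$. On $[0,\sigma_1]$ we have
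$$
f''+(\omega^2+O(e^{-\kappa\sigma}))f=-r^{d+2}Hv,\qquad
\int_0^{\sigma_1}r^{d+2}|Hv|\,d\sigma\le CR\|Hv\|_2 .
$$
Gronwall's inequality gives $|f|+|f'|\le C\Theta$ there. A radial solution of
$Hv=0$ with $v(1)=v'(1)=0$ vanishes. Therefore elliptic estimates and compactness
yield $\|v\|_{L^2(B_1)}\le C(|v(1)|+|v'(1)|+\|Hv\|_2)$, and \eqref{ode} follows.

Let $|\tau|\ge1$ and $R=|\tau|^{1/2}$. By the spectral theorem,
$v=K(\tau/2)h$ satisfies $\Theta\le C|\tau|^{-1/2}\|h\|_2$. Thus
$\jp{r}^{-1-\kappa/4}K(\tau/2)$ has norm at most $C|\tau|^{-1/2}$ in $L^2$. Taking
adjoints,
$$
\|K(\tau/2)g\|_2\le C|\tau|^{-1/2}\|\jp{r}^{1+\kappa/4}g\|_2\le C|\tau|^{-1/2}|g|_1 .
$$
As $K(\tau)=\pm K(\tau/2)^2$, the left-hand side of \eqref{ode} for $v=K(\tau)g$
is at most $C\jp{\tau}^{-1}|g|_1$. The same holds for $-1<\tau<0$, since $HP_-$
is bounded.

The function $K(\tau)g$ solves $v_\tau+Hv=0$ for $\tau\ne0$. Interior estimates
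give the missing pointwise bound in $B_1$ for $\tau<0$ and for $\tau\ge2$. In
particular $|P_-g|_0\le C|g|_1$. For $0<\tau<2$ use
$K(\tau)g=e^{-\tau H}(g-P_-g)$ and the boundedness of $e^{-\tau H}$ in $|\cdot|_0$.
For $\tau<0$ the solution is ancient, so interior estimates on backward cylinders
of radius $\jp{r}/2$ give the derivative bound. (Near $r=0$ use the $C^2$
estimate.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\nu=\gamma/m>0$ be small. We work on $[T,\infty)$ with $T$ large, and put
$$
\lambda=t^{-\nu},\qquad\varrho=r/\lambda,\qquad
W=\lambda^{-m}U(\varrho)=U_{t^\gamma}(r),\qquad\delta=\min(\kappa,1)/4 .
$$

{\it Step 1: An approximate solution.} The matching is analogous to that used
for $p>p_{JL}$ in \cite{FKWY}, but the exponents are complex. Let
$\beta=\nu(\kappa-i\omega)$, $M(\xi)={}_1F_1(\beta;1+i\omega;-\xi)$, and
$$
\Psi_0=\Re(c_0t^{-\beta}r^{-d+i\omega}),\qquad
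\Psi=\Re\bigl(c_0t^{-\beta}r^{-d+i\omega}M(r^2/4t)\bigr).
$$
Then $\Delta\Psi_0+pU_*^{p-1}\Psi_0=0$ and, by Kummer's equation,
$\Psi_t=\Delta\Psi+pU_*^{p-1}\Psi$. Since $0<\Re\beta<1$, $M$ is a multiple of
$\int_0^1e^{-\xi s}s^{\beta-1}(1-s)^{i\omega-\beta}ds$. Hence
$|M-1|+|\xi M'|\le C\min(1,\xi)$. By \eqref{as}, $\Omega:=W-U_*-\Psi_0$ satisfies
$$
|\Omega|+r|\Omega_r|+r^2|\Omega_{rr}|+t|\Omega_t|\le C\lambda^{-m}\varrho^{-d-\kappa}
\qquad(\varrho\ge1).
$$
Define
$$
A=W+\chi(\varrho)(\Psi-\Psi_0)-\chi(r/\sqrt t)\Omega,\qquad E=\Delta A+A^p-A_t .
$$
With $\Pi:=\min(1,\jp{\varrho}^2/t)\le t^{-\delta}\jp{\varrho}^{\kappa/2}$ we have
\begin{equation}\label{AE}
|A-W|+r|(A-W)_r|\le C\lambda^{-m}\jp{\varrho}^{-d}\Pi,\qquad
|E|\le C\lambda^{-m-2}\jp{\varrho}^{-d-2-\kappa}\Pi .
\end{equation}
The first bound is immediate. For $\varrho\le2$, $E$ consists of terms of size
$O(\lambda^{-m-2}/t)$. For $\varrho\ge2$ the second bound follows from
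$$
E=\begin{cases}
-\Omega_t+A^p-W^p-pU_*^{p-1}(A-W),& r\le\sqrt t,\\
(\Delta-\partial_t)\bigl[(1-\chi(r/\sqrt t))\Omega\bigr]+A^p-U_*^p-pU_*^{p-1}\Psi,& r\ge\sqrt t .
\end{cases}
$$

{\it Step 2: The linear problem.} Let $H_t=-\Delta-pW(t)^{p-1}$ and let $K_t$ be
the corresponding kernel. Introduce the norms
$$
|v|_{0,t}=\sup\lambda^m\jp{\varrho}^d|v|,\qquad
|g|_{1,t}=\sup\lambda^{m+2}\jp{\varrho}^{d+2+\kappa/2}|g|,
$$
and let $\mathcal Y$ be the space of continuous radial $g$ with
$\|g\|_{\mathcal Y}:=\sup_{t\ge T}t^\delta|g(t)|_{1,t}<\infty$. Set
$$
\mathcal Kg(t)=\int_T^\infty K_s(t-s)g(s)\,ds,\qquad
\mathcal Rg(t)=\int_T^\infty(H_t-H_s)K_s(t-s)g(s)\,ds .
$$
Since $K_s(0+)-K_s(0-)$ is the identity,
$(\partial_t+H_t)\mathcal Kg=g+\mathcal Rg$ in the sense of distributions.

Let $\Gamma=\max(t/s,s/t)$. The norms at times $t$ and $s$ differ by a factor at
most $\Gamma^{C\nu}$. By \eqref{as}, $H_t-H_s$ is multiplication by a function
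bounded by $C\nu\Gamma^{C\nu}(\log\Gamma)\lambda^{-2}\jp{\varrho}^{-2-\kappa}$. Here
and in the next display, $C$ does not depend on $\nu$ or $T$. If
$C\nu\le\delta/2$, then Lemma~\ref{LK} and scaling give, for
$\|g\|_{\mathcal Y}\le1$,
\begin{equation}\label{KR}
\begin{aligned}
|\mathcal Kg(t)|_{0,t}&\le C\int_T^\infty\frac{\Gamma^{C\nu}s^{-\delta}}{s^{-2\nu}+|t-s|}\,ds
\le Ct^{-\delta}\log t,\\
|\mathcal Rg(t)|_{1,t}&\le C\nu\int_0^\infty\frac{\Gamma^{C\nu}\log\Gamma}{|t-s|}s^{-\delta}\,ds
\le C\nu t^{-\delta}.
\end{aligned}
\end{equation}
Thus $\|\mathcal R\|\le1/4$ for all small $\nu$.

{\it Step 3: The nonlinear problem.} The function $u=A+v$ is a solution if
$v_t+H_tv=E+N(v)$, where $N(v)=(A+v)^p-A^p-pW^{p-1}v$. For small $|v_i|_{0,t}$,
\eqref{AE} and $d>m$ imply $W/2\le A+v_i\le2W$, and
$$
|N(v_1)-N(v_2)|_{1,t}\le C\bigl(t^{-\delta}+|v_1|_{0,t}+|v_2|_{0,t}\bigr)|v_1-v_2|_{0,t}.
$$
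Also $\|E\|_{\mathcal Y}\le C_E$ with $C_E$ independent of $T$. By \eqref{KR}, the
map $g\mapsto E+N(\mathcal Kg)-\mathcal Rg$ is a contraction of the ball of radius
$2C_E+1$ in $\mathcal Y$ if $T$ is large. Its fixed point gives a positive
classical solution $u=A+\mathcal Kg$ on $[T,\infty)$, with $u/W\to1$ uniformly.

Only negative arguments of $K_s$ occur in $\mathcal Kg(T)$. So Lemma~\ref{LK},
\eqref{AE} and the equality $A=W$ for $\varrho\le1$ show that, at $t=T$,
$$
|(u-W)_r|\le CT^{-\delta}(\log T)\,\lambda^{-m-1}\varrho\jp{\varrho}^{-m-2}.
$$
Since $-W_r\ge c\lambda^{-m-1}\varrho\jp{\varrho}^{-m-2}$, we get $u(T)\in X$ for
large $T$. It remains to shift time.

{\it Step 4: The case $\gamma=0$.} Take $A=W=U$, so that $E=0$ and
$\mathcal R=0$. Choose a radial $\varphi\in C_c^\infty$ with $(H\varphi,\varphi)>0$,
and put $y(t)=T^{-1}K(t-T)\varphi\not\equiv0$. Then $|y(t)|_0\le C/t$. As above,
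$g=N(y+\mathcal Kg)$ has a solution in the unit ball of $\mathcal Y$, and
$u=U+y+\mathcal Kg$ satisfies $u/U\to1$. Since $y(T)=T^{-1}(\varphi-P_-\varphi)$,
again $u(T)\in X$. If $u$ were stationary, then $y+\mathcal Kg=0$, hence $g=0$ and
$y=0$, which is false.

These solutions are strong threshold solutions by Theorem~\ref{T4}, whose proof
does not use this section.
\end{proof}

\section{Proof of Theorem~\ref{T4}}

Let $u_0\not\equiv0$. As $u$ is global and not a strong threshold solution,
Lemma~\ref{Llog} applies with some $w$.

\begin{proof}[Proof for $p>p_S$]
Suppose that $\liminf u(0,t)>0$. We show that $u$ is then close to $U_*$ on an
annulus for most times. Put $D=q_{\sigma\sigma}+F'(q)$. Multiplying \eqref{q} by
$r^2q_t-2\kappa q_\sigma=D$ and by $q_\sigma$, one finds
$$
D^2+4\kappa q_\sigma^2
=\partial_\sigma\Bigl[r^2q_tq_\sigma-(2\kappa+2)\bigl(\tfrac12q_\sigma^2+F(q)\bigr)\Bigr]
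+r^2\partial_t\bigl(F(q)-\tfrac12q_\sigma^2\bigr).
$$
By \eqref{X}, $q$, $q_\sigma$ and $r^2q_t$ are bounded for $r^2\le t$. Hence
\begin{equation}\label{avg}
\frac1T\int_T^{2T}\!\!\int_0^{\frac12\log T}(D^2+q_\sigma^2)\,d\sigma\,dt\le C .
\end{equation}
We choose $\eta$ small, then $N$, $J$ and $T$ large, in this order. Among the
intervals $[2jN,2(j+1)N]$, $0\le j<J$, there is one, called $I$, which
contributes at most $C/J$ to \eqref{avg}. Let $\log\rho$ be its center. For a
proportion at least $1-\eta$ of the times $t\in[T,2T]$ we have
$\int_I(D^2+q_\sigma^2)\le C/(J\eta)$. By compactness, at these times $q(t)$ is
within $\eta$ of one of the constants $0$, $L$ in $C^1(I)$.

To exclude $0$ we use the energy estimate of Giga and Kohn \cite{GK}, see also
\cite[Proposition 23.8]{SPP}. For a global solution and $0<\tau'\le\tau$, it states
that
$$
(\tau')^m\bigl[S(\tau')u^2(t+\tau-\tau')\bigr](0)\le C\mathcal E^{2/(p+1)},\qquad
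\mathcal E:=\tau^m\bigl[S(\tau)(\tau|\nabla u(t)|^2+u(t)^2)\bigr](0).
$$
Assume $\|q(t)\|_{C^1(I)}\le\eta$ and $\rho^2\le\tau\le2\rho^2$. Since $2m+2<n$,
\eqref{X} gives $\mathcal E\le C\eta^2+o(1)$ as $N\to\infty$. Taking $\tau'=r^2$
and $\tau=\rho^2+r^2$, we see that $q(r,t+\rho^2)$ is as small as we wish for all
$r\le\rho$. As $\rho\ge1$, Lemma~\ref{Lsub}(ii) shows that $u(0,t+2\rho^2)$ is
small too. This contradicts our assumption.

Since $p<p_{JL}$, the sharpness of Hardy's inequality provides
$\zeta_0\in C_c^\infty(\R^n\setminus\{0\})$ with $\int\zeta_0^2=1$ and
$\int pU_*^{p-1}\zeta_0^2>\int|\nabla\zeta_0|^2$. Take
$\zeta=\rho^{-n/2}\zeta_0(x/\rho)$. Then $Q(t)\ge c\rho^{-2}$ at the times found
above, and $Q(t)\ge-C\rho^{-2}$ at all times, with $c,C$ depending only on
$\zeta_0$. So $\int_T^{2T}Q\ge cT\rho^{-2}/2$. As $\rho$ takes at most $J$ values,
this contradicts Lemma~\ref{Llog} for large $T$.
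\end{proof}

Now let $p=p_S$, so that $2m=n-2$. We need two facts about all $u_0\in X\cap\G$.
Threshold solutions with data in $X$ are global (\cite{GV}, see
\cite[Table 1]{Q}). The threshold multiple of $(1-r)_+$ gives a strong threshold
solution by Theorem~\ref{T1}. So Lemma~\ref{Lz}(ii) and scaling yield, for $t<t'$
and every $K$,
\begin{equation}\label{univ}
(t'-t)u(0,t)^{p-1}\le K\quad\Longrightarrow\quad u(0,t')\le C(K)(t'-t)^{-m/2}.
\end{equation}
The second fact is
\begin{equation}\label{dis}
\int_1^T\!\!\int_{r^2\le t}u_t^2\le C\log T\qquad(T\ge2).
\end{equation}
Indeed, let $\theta=1-\chi(r/\sqrt t)$ and
$e(t)=\int\theta(\frac12|\nabla u|^2-\frac1{p+1}u^{p+1})$, with $0\le\chi\le1$ as
in the previous section. By \eqref{X},
$$
e'=-\int\theta u_t^2+O(1/t),\qquad
\frac d{dt}\int\theta u^2\ge-4e-C,\qquad\int\theta u^2\le Ct .
$$
The last two relations give $e(T')\ge-C$ for some $T'\in[T,2T]$, and the first
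then gives \eqref{dis}.

\begin{proof}[Proof for $p=p_S$]
Suppose that $u(0,T)\ge T^{-(1-\eps)m/2}$ for some $\eps\in(0,1)$ and a sequence
$T\to\infty$. Let $\tau_j=4^{-j}T$, $I_j=[T-\tau_j,T-\tau_{j+1}]$ and
$1\le j\le J:=\lfloor\frac\eps2\log_4T\rfloor$. By \eqref{univ},
\begin{equation}\label{high}
\min_{j\le J}\min_{t\in I_j}\tau_ju(0,t)^{p-1}\to\infty .
\end{equation}
Let $\mu_j$ be the minimum of $w(T-\tau_j)$ over $r^2\le\tau_j$. Then
$\mu_1\ge cT^{-n/2}$, $\mu_{j+1}\ge c\mu_j$, and $\mu_{J+1}\le C$ by \eqref{W}. By
\eqref{dis}, at least half of the indices satisfy
$\int_{I_j}\int_{r^2\le\tau_j}u_t^2\le C(\eps)$. We show that
$\mu_{j+1}/\mu_j\to\infty$ uniformly for these indices. Since $J\ge c\log T$, this
is a contradiction.

Rescale and shift so that $\tau_j=1$ and $I_j=[0,3/4]$. The integral of $u_t^2$ is
invariant. By the Hardy--Littlewood maximal inequality there is $t_1\in[1/8,1/4]$
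with $\int_{t_1}^{t_1+s}\int_{B_1}u_t^2\le Cs$ for $0<s\le1/4$. Consequently
\begin{equation}\label{slow}
\|u_t(t_1)\|_{L^2(B_1)}\le C,\qquad\|u(t_1+s)-u(t_1)\|_{L^2(B_1)}\le Cs .
\end{equation}
By \eqref{high} and Lemma~\ref{Lsub}(ii), there are radii $\rho\to0$ with
$q(\rho,t_1)\ge\eps_0$. As $q_\sigma$ is bounded,
$\int_{\rho/2<r<2\rho}u(t_1)^{p+1}\ge c$. Let $\eta$ be a logarithmic cut-off, equal
to $1$ on $[\rho/2,2\rho]$ and supported in $[\rho/N,N\rho]$, so that
$\int u^2|\nabla\eta|^2\le C/\log N$. For $\tilde\zeta=u(t_1)\eta$ and $t=t_1$ the
equation gives
$$
\int\bigl(pu^{p-1}\tilde\zeta^2-|\nabla\tilde\zeta|^2\bigr)
=(p-1)\int u^{p+1}\eta^2-\int u^2|\nabla\eta|^2+\int u_tu\eta^2 .
$$
Fix $N$ large. Since $c\rho\le\|\tilde\zeta\|_2\le C\rho$, the last term is
$O(\rho)$, and the right-hand side is at least $c>0$.

This lower bound persists up to $t_2:=t_1+\rho^{3/2}$. Indeed, after rescaling by
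$\rho$, $u$ is bounded on $\supp\eta$ by \eqref{X}, and it changes by
$O(\rho^{1/2})$ in $L^2$ by \eqref{slow}. So $Q\ge c\rho^{-2}$ on $[t_1,t_2]$ for
$\zeta=\tilde\zeta/\|\tilde\zeta\|_2$. We have $w(t_1)\ge c\mu_j$ on $B_1$ and
$\zeta^2\le C\rho^{-n}$. By \eqref{log} and Jensen's inequality,
$$
\mu_{j+1}\ge c\int_{B_1}w(t_2)\ge c\rho^n\exp(c\rho^{-1/2})\,\mu_j .
$$
This proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{T5}}

Let $p=p_S$ and $E(u)=\int(\frac12|\nabla u|^2-\frac1{p+1}u^{p+1})$.

\begin{proof}[Proof of {\rm(i)}]
Let $u$ be a threshold solution with admissible $u_0\in X$. It is global, and
strong by Theorem~\ref{T1}. We show that it grows up; cf.\ \cite[Remark 1(i)]{QS}.
For all small $\beta$ we have $u_0\succ U_\beta$, so $u(0,t)>\beta$ and
$z(u(t)-U_\beta)\le1$ by Lemma~\ref{Lz}(i). Global existence implies $E(u(t))\ge0$
\cite[Theorem 17.6]{SPP}, hence $\iint u_t^2<\infty$.

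Suppose $\liminf u(0,t)<\infty$. Then $u(t_k)\to U_\alpha$ locally uniformly for
some $\alpha>0$ and $t_k\to\infty$. Fix a small $\beta<\alpha$. Since
$U_\alpha<U_\beta$ somewhere, $u(t_k)\le U_\beta$ outside a fixed ball. Consider
$$
P(t)=\int r^2\Bigl(\frac12|\nabla u|^2-\frac{u^{p+1}}{p+1}\Bigr)-m\int u^2 .
$$
Pohozaev's identity $\int u_t\,x\cdot\nabla u=-m\int uu_t$ gives
$P'=-\int r^2u_t^2\le0$. We have $\int r^2|\nabla u|^2\ge\frac{n^2}4\int u^2$ and
$n^2/8-m\ge1/2$. Moreover $r^2U_\beta^{p-1}\to0$ as $r\to\infty$. Hence
$P(t_k)\ge\frac14\int u(t_k)^2-C$. It follows that $U_\alpha\in L^2$, which is false
for $n\le4$.

To obtain \eqref{osc} we follow \cite[Example 4]{Q}, using the notation of
Section~\ref{S4} with $y=0$. Start from $a_1=0$. Given $a_k\in\mathcal C\cap X$, take
$R$ large and $s^*=s^*(a_k)$. By Theorem~\ref{T1}, $u[a_k+s^*\zeta_R]$ is a threshold
solution, so it grows up. Choose $s<s^*$ such that $\psi_k:=2(s^*-s)\zeta_R$ has
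$\|\psi_k\|<1/k$, and such that $a_{k+1}:=a_k+s\zeta_R\in\mathcal C$ satisfies
$u[a_{k+1}](0,t_k)>k$ for some $t_k>k$. By Lemma~\ref{Lsub}(i),
$u[a_{k+1}](0,t_k')<1/k$ for some $t_k'>t_k$.

If the radii increase fast enough, the solution with initial value
$u_0=\lim a_k$ exists on $[0,t_k']$ and keeps both inequalities, for every $k$.
So it is global and satisfies \eqref{osc}. Since $u_0+\psi_k\notin\G$, it is a
strong threshold solution by Theorem~\ref{T1}.
\end{proof}

Now let $n\ge5$. Put $W=U_1$ and
$$
W_s=U_{1/s}=s\Bigl(s^{2/m}+\frac{r^2}{n(n-2)}\Bigr)^{-m},\qquad Z_s=\partial_sW_s .
$$
Then $Z_s\in L^2$ is negative for small $r$ and positive for large $r$. The
parameter is chosen so that $\partial_sZ_s=O(\jp{r}^{-n})$. The operator
$H_s=-\Delta-pW_s^{p-1}$ has exactly one negative eigenvalue $-\mu_s$, with an
exponentially decaying eigenfunction $Y_s>0$, $\|Y_s\|_2=1$. Its radial kernel is
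spanned by $Z_s$. As is well known (cf.\ \cite{CMR,H}), this implies
\begin{equation}\label{coer}
(H_sw,w)\ge c\|\nabla w\|_2^2-C(w,Y_s)^2\quad
\hbox{for radial }w\perp W_s^{p-1}Z_s,
\end{equation}
uniformly for $s$ near $1$. The next proof uses modulation as in \cite{CMR}, and an
$L^2$ estimate as in \cite{H}, with a correction term that makes it work for $n=5$.

\begin{lemma}\label{Lmod}
Fix a radial $\varphi\in C_c^\infty$ with $\varphi\ge0$, $\varphi\not\equiv0$. Let
$\delta$ be small and let $f$ be radial, bounded and Lipschitz, with
$\|f\|_{H^1}\le\delta$, $W+f\ge0$, and $W+f\ge W/2$ on $\supp\varphi$. Then there is
$\theta=O(\delta)$ such that, with $h=f+\theta\varphi$, the solution $v=u[W+h]$ is
global and bounded, and converges uniformly to some $W_{s_\infty}$. Moreover,
$$
(h,Y_1)=O(\delta^2),\qquad s_\infty=1+(h,Z_1)/\|Z_1\|_2^2+O(\delta^2).
$$
\end{lemma}

\begin{proof}
While $v$ is close to $W$ in $H^1$, write $v=W_{s(t)}+w$ with
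$w\perp W_s^{p-1}Z_s$. Then $w_t+H_sw=-\dot sZ_s+N$, where $N$ is the superlinear
remainder. Put
$$
e=\|\nabla w\|_2,\quad a=(w,Y_s),\quad b=(w,Z_s),\quad k(s)=\|Z_s\|_2^2,\quad
K(s)=\int_1^sk .
$$
Taylor's formula and Sobolev's inequality give $\int|N|W\le Ce^2$ and
$\int|Nw|=o(e^2)$. Test the equation with $W_s^{p-1}Z_s$, $Y_s$ and $Z_s$. Since
$\partial_sZ_s\in L^{2n/(n+2)}$, we obtain
\begin{equation}\label{mod}
|\dot s|\le Ce,\qquad\dot a=\mu_sa+O(e^2),\qquad\dot I=O(e^2),\quad
\hbox{where }I:=b+K(s).
\end{equation}
Testing with $w$ gives $\frac12\frac d{dt}\|w\|_2^2=-(H_sw,w)+o(e^2)-\dot sb$. To
remove the last term, define $\tilde s$ by $K(\tilde s)=I$ and put
$\Phi=\int_{\tilde s}^s(I-K(s'))\,ds'$. Then
$$
\dot\Phi=\dot sb+(s-\tilde s)\dot I=\dot sb+o(e^2),\qquad
\Phi=-\frac{b^2}{2k(s)}+O(|b|^3).
$$
The orthogonality condition implies $\|w\|_2^2-b^2/k\ge c\|w\|_2^2$. Also
$E(v)-E(W)=\frac12(H_sw,w)+o(e^2)$ is nonincreasing. By \eqref{coer} and
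\eqref{mod}, for a large $\Lambda$ the functional
$\mathcal F=\frac12\|w\|_2^2+\Phi+E(v)-E(W)-\Lambda a^2$ satisfies
$$
\dot{\mathcal F}\le-ce^2,\qquad
c\|w\|_{H^1}^2-Ca^2\le\mathcal F\le C\|w\|_{H^1}^2 .
$$

Let $|\theta|\le C_1\delta$. As long as $|a|\le\delta$, a continuity argument now gives
\begin{equation}\label{trap}
\|w(t)\|_{H^1}^2+\int_0^te^2+|s(t)-1|^2\le C\delta^2 .
\end{equation}
Radial functions satisfy $|w|\le Cer^{-m}$. So by Lemma~\ref{Lsub}(ii), $v$ stays
uniformly bounded during this time.

We have $a(0)=(h,Y_1)+O(\delta^2)$. If $C_1$ is large, then $\pm a(0)>\delta$ for
$\theta=\pm C_1\delta$. By \eqref{mod} and \eqref{trap}, $a$ crosses the levels
$\pm\delta$ transversally when it first reaches them. Consider the values of
$\theta$ for which $|a|\ge\delta$ occurs first with $a>0$, and those for which it
occurs first with $a<0$. They form two disjoint nonempty open subsets of
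$[-C_1\delta,C_1\delta]$. Hence for some $\theta$ we have $|a|<\delta$ for all $t$.

For this $\theta$, \eqref{mod} gives $|a(t)|\le C\int_t^\infty e^2$. Thus
$a(0)=O(\delta^2)$ and $a\to0$. Since $\liminf e=0$ and the energy is monotone,
$E(v)\to E(W)$, and \eqref{coer} yields $e\to0$. As $w$ is bounded in $L^2$, it
tends to zero weakly, so $b\to0$. Therefore
$K(s)\to I(\infty)=(h,Z_1)+O(\delta^2)$. The convergence of $v$ is uniform by
parabolic regularity.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The solutions in Lemma~\ref{Lmod} are strong threshold solutions by
Lemma~\ref{Llog}. Put $f_R=-\min(W,W(R))$. As $n\ge5$, $\|f_R\|_{H^1}\to0$ when
$R\to\infty$. With $f=f_R$ the initial value of $v$ is admissible, so
Lemma~\ref{Lz}(ii) and scaling give $u\le C(n)\|u_0\|_\infty$.

If $\liminf u(0,t)=0$, this bound shows that $u\to0$. Otherwise
$c\le u(0,t)\le C$, and \eqref{dis} provides $t_k\to\infty$ such that $u(t_k)$
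converges in $C^1_{\rm loc}$ to a positive steady state. By scaling we may assume
that it is $W$. Let $\bar u$ be any locally uniform limit of
$u(\cdot,\tau_k+\cdot)$ with $\tau_k\to\infty$. By \eqref{X} it suffices to prove
$\bar u(\cdot,0)=W$.

Let $\beta>1$. The function $U_\beta-W$ has exactly one zero, and it is simple.
Rescale the solution $v$ corresponding to $f_R$ so that it starts near $U_\beta$.
Its initial value has compact support and lies below $U_\beta$ outside a fixed ball.
Hence $v_0\succ u(t_k)$ if $R$, and then $k$, are large. Also $v\to U_{\beta'}$, with
$\beta'$ as close to $\beta$ as we wish. Apply Lemma~\ref{Lz}(i), pass to the limit
in time, and let $\beta'\to1$. We find that, for every $t$, the function
$W-\bar u(t)$ is never negative at a smaller radius and positive at a larger one.

Suppose $\bar u(\cdot,0)\not\equiv W$. By \cite{GNW}, solutions starting below $W$
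decay and those starting above $W$ blow up, unless they equal $W$. So
$W-\bar u(\cdot,0)$ changes sign, and $z(W-\bar u(t))=1$ for all $t\le0$. Since the
zero number does not drop, $W-\bar u(\cdot,-1)$ is positive on $[0,r_1)$, negative
on $(r_1,\infty)$, and has a simple zero at $r_1$.

Take $\varphi$ supported in $\{r<r_1,\ Z_1<0\}$. Take a radial $f_0\in C_c^\infty$
with $f_0\ge0$ and $\|f_0\|_{H^1}=1/2$, supported in $\{r>r_1,\ Z_1>0\}$. Apply
Lemma~\ref{Lmod} with $f=\delta f_0+f_R$, where $\|f_R\|_{H^1}\le\delta^2$. From
$(h,Y_1)=O(\delta^2)$ we get $\theta<0$. Hence $(h,Z_1)\ge c\delta$ and
$s_\infty>1$. For small $\delta$, the compactly supported function $W+h$ satisfies
$W+h\succ u(\tau_k-1)$ for large $k$. Lemma~\ref{Lz}(i) gives
$\limsup u(0,t)\le1/s_\infty<1$. This contradicts $u(0,t_k)\to1$.
\end{proof}

\end{document}
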